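\documentclass{article}
\usepackage{amssymb,amsfonts,mathrsfs,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\class}{{\mathcal C}}
\newcommand{\dif}{{\rm d}}
\newcommand{\bU}{{\bf U}}
\newcommand{\ubU}{\underline{\bf U}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uu}{\underline{u}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bg}{{\bf g}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Ec}{\mathscr{I}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\Imp}{\mathscr{Q}}
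\newcommand{\Lin}{\mathscr{A}}
\newcommand{\Euler}{{\sf E}}
\newcommand{\Hess}{{\sf Hess}\,}
\newcommand{\nn}{{\sf n}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hG}{\widehat{G}}

\title{A short proof of the co-periodic stability criteria\\ for periodic waves in some Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Periodic traveling waves of quasilinear Korteweg--de Vries equations ($N=1$) and of Euler--Korteweg systems ($N=2$) come in families with $N+2$ parameters. Benzoni-Gavage, Mietka and Rodrigues have shown that their \emph{co-periodic} stability is governed by the Hessian of the action with respect to these parameters. If this matrix is nonsingular and has $n$ negative eigenvalues, the wave is orbitally stable when $n=N$, and spectrally unstable when $n-N$ is odd. A short, self-contained proof of both statements is given here. Its key point is that, once the period is treated as an unknown, the second variation of the action always has exactly two negative directions. This identifies $n-N$ with the negative signature of the constrained Hessian of the energy, and each criterion then follows from the same weak compactness lemma. No Evans function, Floquet theory or Krein signature is involved. The original assumption that the period has a nonzero derivative with respect to the energy level turns out to be unnecessary.
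\end{abstract}

\tableofcontents

\section{Introduction}

Many dispersive equations of mathematical physics are Hamiltonian, and their traveling waves are critical points of the energy on level sets of the other conserved quantities. For \emph{solitary} waves, the theory of Grillakis, Shatah and Strauss \cite{GSS1} reduces the question of stability to the sign of one number, the second derivative of an action with respect to the speed. \emph{Periodic} waves have more parameters, and this number becomes a matrix. Its role in \emph{co-periodic} stability, where perturbations share the period of the wave, was elucidated for the generalized Korteweg--de Vries equation by Bronski, Johnson and Kapitula \cite{BJ,Johnson,BJK}. Building on \cite{BNR}, Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} then dealt with systems of the form
\begin{equation}\label{eq:ham}
\partial_t\bU=\partial_x(\bB\,\Euler\Ham[\bU])\,,\qquad \bU(x,t)\in\R^N\,,
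\end{equation}
in which $\bB$ is an invertible symmetric matrix and $\Euler$ is the variational derivative. Quasilinear Korteweg--de Vries equations ($N=1$) and Euler--Korteweg systems ($N=2$) are the leading examples. The main result of \cite{BMR} is a pair of criteria bearing on the negative signature $\nn(\Hess\Theta)$ of the Hessian of the action $\Theta$. Under nondegeneracy conditions, a wave is orbitally stable if $\nn(\Hess\Theta)-N$ is zero, and spectrally unstable if this integer is odd. The two criteria are gathered in a single statement in \cite[Theorem~1]{BMR2}, and are used in that form in the recent work of Courant \cite{Courant}.

They are proved in \cite{BMR} by unrelated methods. Instability is detected by an \emph{Evans function}, which has to be expanded to order $N+2$ at the origin, and whose sign at infinity requires a homotopy and high frequency estimates. Stability rests on a study of the \emph{Floquet discriminant}, which shows that the Hessian of the energy has one or two negative directions according to the sign of a derivative of the period. This sign eventually cancels against a contribution of the constraints. Orbital stability is then proved on the constraint manifold, uniformly in the wave, and finally extended off that manifold. Alternatives are available for some of these steps. Odd signatures are known to produce real eigenvalues by Hamiltonian--Krein index theorems \cite{BJK,LZ}, but these are much deeper than the statement at hand: the one of Lin and Zeng \cite{LZ} relies on Pontryagin's invariant subspace theorem. The nonlinear step can be shortened by penalizing the constraints, as was done by Stuart \cite{Stuart} and, for periodic waves, by Alves, Natali and Pastor \cite{ANP}.

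The proof proposed here has a single source for both criteria. In Section~\ref{s:index} we cut the circle at an extremum of the wave, and add the variation of the period to the unknowns. The resulting quadratic form splits in two ways. One splitting displays a hyperbolic plane and a Dirichlet problem, and the other displays $-\Hess\Theta$ and the constrained Hessian of the energy. Comparing them gives the signature of the latter, with no case distinction. Instability then comes from the change of sign of a finite determinant (Section~\ref{s:spectral}), and stability from a Lyapunov function (Section~\ref{s:orb}). Apart from basic facts on ODEs and Hilbert spaces, the only result we invoke is Sturm's oscillation theorem for the Dirichlet problem.

Each ingredient has a history. The action functional with free period is a standard object in Lagrangian dynamics, and its Morse index is compared with the fixed period index in \cite{MP,PWY}. The comparison of periodic and Dirichlet indices goes back to Morse \cite{Morse}; see \cite{PW} for recent results on reversible orbits. Counting constrained signatures through an orthogonal splitting is the method of \cite{Maddocks} and \cite[Theorem~3]{BNR}, and Lemma~\ref{lem:weak} is the basic property of the Legendre forms of Hestenes \cite{Hestenes}. The plan of reaching a real eigenvalue through a topological argument in finite dimensions is borrowed from \cite{GSS2} (see also \cite{Lopes}), and a link between the two criteria was anticipated in \cite[Remark~3]{BMR}. The Lyapunov function is that of \cite{Stuart,ANP}. What we have not found in earlier work is the double splitting of Section~\ref{ss:split}, and the regularized determinant that makes Section~\ref{s:spectral} elementary.

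\section{Summary of main results}\label{s:main}

The framework is that of \cite[Section~3]{BMR}. We take $N=2$, $\bU=(v,u)$, and
$$\Ham=\En(v,v_x)+\Ec(v,u)\,,\qquad \partial^2_{v_x}\En>0\,,\qquad \partial_u^2\Ec>0\,,\qquad (\bB^{-1})_{22}=0\,,$$
where $\En$ and $\Ec$ are $\class^3$ on $I\times\R$ for some open interval $I$. The case $N=1$ is treated at the same time, by omitting $u$ and $\Ec$ everywhere.

Let $\Imp(\bU):=\frac12\bU\cdot\bB^{-1}\bU$ be the \emph{impulse}. For $\bp=(\mu,\blambda,c)\in\R\times\R^N\times\R$ we set
$$\bg(\bU):=(1,-\bU,\Imp(\bU))\in\R^{N+2}\,,\qquad \Lag:=\Ham+\bp\cdot\bg(\bU)\,.$$
The profile of a traveling wave $\ubU(x-ct)$, with Lagrange multiplier $\blambda$ and energy level $\mu$, is governed by the Euler--Lagrange equations of $\Lag$ and their first integral,
\begin{equation}\label{eq:prof}
\partial_v\Lag=P_x\,,\qquad \partial_u\Lag=0\,,\qquad \Lag=\uv_x\,P\,,\qquad\mbox{where } P:=\partial_{v_x}\En(\uv,\uv_x)\,.
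\end{equation}
Our standing assumption is the following.
\begin{itemize}
\item[{\bf (A0)}] For $\bp$ in an open subset of $\R^{N+2}$, \eqref{eq:prof} has a nonconstant periodic solution $\ubU$. Its least period $\Xi$ is $\class^1$ in $\bp$, and $(\ubU,\ubU_x)$ is $\class^1$ in $(x,\bp)$.
\end{itemize}
The (abbreviated) \emph{action} is then defined as
$$\Theta(\bp):=\int_0^\Xi\Lag[\ubU]\,\dif x=\oint P\,\dif v\,.$$

Let us fix one of these waves. Linearizing \eqref{eq:ham} in its frame, we obtain the operator
$$\Lin:=\bB\,\partial_x\bA\,,\qquad \bA:=\Hess(\Ham+c\Imp)[\ubU]\,.$$
The \emph{energy space} is the real Hilbert space $\HH:=H^1(\R/\Xi\Z)\times L^2(\R/\Xi\Z)^{N-1}$, with inner product $(\cdot\,|\,\cdot)$ and norm $\|\cdot\|$. The distance to the orbit of the wave is
$$d(\bU):=\inf_{s\in\R}\|\bU-\ubU(\cdot+s)\|\,.$$
By a \emph{solution} of \eqref{eq:ham} we always mean one that is continuous from some interval $[0,t_*)$ to $\HH$, and that conserves the integrals of $\bU$, $\Imp(\bU)$ and $\Ham[\bU]$ over a period, as smooth solutions do. For nonlinear stability we also need, as in \cite{BMR}, the following assumption, which is checked on examples in Section~\ref{s:ex}.
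\begin{itemize}
\item[{\bf (A1)}] The functional $\bU\mapsto\int_0^\Xi\Ham[\bU]\,\dif x$ is $\class^2$ near $\ubU$ in $\HH$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\bf (A0)}, and consider a wave at which $\Hess\Theta$ is nonsingular.
\begin{itemize}
\item[(i)] If $\nn(\Hess\Theta)-N$ is odd, the wave is spectrally unstable: $\Lin$ has a positive eigenvalue, with a $\Xi$-periodic eigenfunction.
\item[(ii)] If $\nn(\Hess\Theta)=N$ and {\bf (A1)} holds, the wave is conditionally, orbitally stable: there exist $\eta,K>0$ such that every solution with $d(\bU(0))<\eta$ satisfies
$$d(\bU(t))\leq K\,d(\bU(0))\qquad\mbox{for all } t\in[0,t_*)\,.$$
\end{itemize}
\end{theorem}

The hypotheses of (i) amount to $(-1)^N\det(\Hess\Theta)<0$, so that (i) is the instability criterion of \cite[Theorems~1 and~2]{BMR}. The expansions of the Evans function from which it is derived there are neither used nor reproved here. Part (ii) contains \cite[Theorems~5, 10 and~11]{BMR}, without their assumption $\Theta_{\mu\mu}\neq0$ and with a linear bound. The abstract stability result for arbitrary $N$, \cite[Theorem~3]{BMR}, is dealt with in Section~\ref{ss:abs}.

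\section{An index for co-periodic stability}\label{s:index}

\subsection{General setting}

The negative signature $\nn(b)$ of a symmetric bilinear form $b$ is the largest dimension of a subspace on which it is negative definite, and its kernel consists of the vectors that are $b$-orthogonal to the whole space. Negative signatures and dimensions of kernels add up over $b$-orthogonal direct sums.

For $\bV,\bW\in\HH$ we write $\bV=(v,u)$, and we denote by $w$ the first component of $\bW$. The form associated with $\bA$ is the second variation
$$a(\bV,\bW):=\int_0^\Xi(\bW,w_x)\cdot\nabla^2_{(\bU,v_x)}\Lag[\ubU]\,(\bV,v_x)\,\dif x\,.$$
After integrating the term in $vv_x$ by parts and completing the square in $u$, it reads
\begin{equation}\label{eq:a}
a(\bV,\bV)=\int_0^\Xi\big(\kappa\,v_x^2+q\,v^2+\alpha\,(u+\gamma v)^2\big)\,\dif x\,.
\end{equation}
The coefficients are periodic, $q$ is continuous, and $\gamma$, $\kappa=\partial^2_{v_x}\En>0$, $\alpha=\partial_u^2\Ec>0$ are $\class^1$. In particular, there are $\varepsilon_0>0$ and a \emph{compact} linear map $R:\HH\to L^2$ such that
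\begin{equation}\label{eq:garding}
a(\bV,\bV)+\|R\bV\|_{L^2}^2\geq\varepsilon_0\|\bV\|^2\qquad\mbox{for all }\bV\in\HH\,.
\end{equation}
It suffices indeed to let $R\bV$ be a large multiple of $v$.

\begin{lemma}\label{lem:weak}
If $\|\bV_k\|=1$ and $\limsup a(\bV_k,\bV_k)\leq0$, then a subsequence of $(\bV_k)$ converges weakly to some $\bV\neq0$ such that $a(\bV,\bV)\leq0$.
\end{lemma}

\begin{proof}
Along a subsequence, $\bV_k\rightharpoonup\bV$ and $R\bV_k\to R\bV$, so that $\|R\bV\|_{L^2}^2\geq\varepsilon_0$. The left-hand side of \eqref{eq:garding} is convex and continuous, hence weakly lower semicontinuous, and this gives $a(\bV,\bV)\leq0$.
\end{proof}

By differentiating the Euler--Lagrange equations in $x$ we find that $a(\ubU_x,\cdot)=0$. In view of \eqref{eq:a}, this means that
\begin{equation}\label{eq:transl}
\uu_x+\gamma\,\uv_x=0\,,\qquad -(\kappa\,\uv_{xx})_x+q\,\uv_x=0\,.
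\end{equation}
From now on the origin is chosen so that $\uv_x(0)=0$ for the wave under consideration.

\begin{lemma}\label{lem:dir}
The restriction of $a$ to $D:=\{\bV\in\HH\,;\;v(0)=0\}$ has negative signature one, and its kernel is $\R\ubU_x$.
\end{lemma}

\begin{proof}
Let us first check that $\uv_x$ vanishes exactly twice per period. Since $\partial_u^2\Lag>0$, the second equation in \eqref{eq:prof} gives $\uu=\phi(\uv)$ for a $\class^2$ function $\phi$. The first one is then an autonomous, second order ODE for $\uv$, and by uniqueness $(\uv,\uv_x)$ is one-to-one on $\R/\Xi\Z$. The third one reads $h(\uv,\uv_x)=0$, with
$$h(v,z):=z\,\partial_{v_x}\En(v,z)-\Lag(v,\phi(v),z)\,.$$
As $\partial_zh=z\,\partial^2_{v_x}\En$, we have $h(v,z)>h(v,0)$ for $z\neq0$. Therefore, if $\uv_x(x_0)=0$ and $\uv(x_1)=\uv(x_0)$, then $\uv_x(x_1)=0$, and $x_1=x_0$ in $\R/\Xi\Z$. Every critical value of $\uv$ is thus attained only once on the circle, so it must be the maximum or the minimum. This proves the claim.

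Sturm's theorem \cite[Chapter~5]{Teschl} asserts that the Dirichlet eigenvalues of $-\partial_x\kappa\,\partial_x+q$ on $(0,\Xi)$ are simple, and that the $k$-th eigenfunction has exactly $k-1$ interior zeros. By \eqref{eq:transl}, $\uv_x$ is an eigenfunction for the eigenvalue $0$, and it has one interior zero. So $0$ is the second eigenvalue. We conclude by using $v$ and $u+\gamma v$ as independent variables in \eqref{eq:a}.
\end{proof}

\subsection{Signature of the constrained Hessian}\label{ss:split}

The linearized constraints are encoded by the map $G:\HH\to\R^{N+2}$,
$$G\bV:=\int_0^\Xi\dif\bg(\ubU)\bV\,\dif x=\Big(0\,,\,-\int_0^\Xi\bV\,\dif x\,,\,\int_0^\Xi\bB^{-1}\ubU\cdot\bV\,\dif x\Big)\,.$$
Its kernel $T$ contains $\ubU_x$, so that
$$T=X\oplus\R\ubU_x\,,\qquad X:=\{\bV\in T\,;\;(\bV|\ubU_x)=0\}\,.$$

\begin{proposition}\label{prop:index}
If $\Hess\Theta$ is nonsingular, then $a_{|X}$ has trivial kernel and
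$$\nn(a_{|X})=\nn(\Hess\Theta)-N\,.$$
\end{proposition}

\begin{proof}
\textbf{Step 1: derivatives with respect to parameters.}
A subscript $\xi\in\R^{N+2}$ stands for the derivative with respect to $\bp$ in the direction $\xi$. We set $\beta:=P_x(0)$, $\bg_0:=\bg(\ubU(0))$, and $[f]:=f(\Xi)-f(0)$. Differentiating the periodicity conditions on $\uv$ and $P$, we get
\begin{equation}\label{eq:jumps}
[\uv_\xi]=-\Xi_\xi\,\uv_x(0)=0\,,\qquad [P_\xi]=-\beta\,\Xi_\xi\,.
\end{equation}
Hence the restriction of $\ubU_\xi$ to $[0,\Xi]$ \emph{belongs to $\HH$}, even though $\ubU_\xi$ need not be periodic.

By the first two equations in \eqref{eq:prof} we have
\begin{equation}\label{eq:dL}
(\Lag[\ubU])_\xi=\xi\cdot\bg(\ubU)+(P\,\uv_\xi)_x\,.
\end{equation}
The last term has zero integral by \eqref{eq:jumps}, and $\Lag[\ubU]=\uv_xP$ vanishes at $x=\Xi$. We thus recover the formula $\nabla\Theta=\int_0^\Xi\bg(\ubU)\,\dif x$ of \cite{BNR}, whence
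\begin{equation}\label{eq:id1}
(\Hess\Theta)\,\xi=G\ubU_\xi+\Xi_\xi\,\bg_0\,.
\end{equation}
Next, equating \eqref{eq:dL} with $(\uv_xP)_\xi$ at $x=0$ gives
\begin{equation}\label{eq:id2}
\beta\,\uv_\xi(0)=-\xi\cdot\bg_0\,.
\end{equation}
Finally, let $\bW\in\HH$. If the interval $[0,\Xi]$ is held fixed, all the profiles in the family satisfy
$$\int_0^\Xi(\nabla_\bU\Lag[\ubU]\cdot\bW+P\,w_x)\,\dif x=[P]\,w(0)\,.$$
We differentiate this identity and use \eqref{eq:jumps} to obtain
\begin{equation}\label{eq:id3}
a(\ubU_\xi,\bW)+\beta\,\Xi_\xi\,w(0)=-\xi\cdot G\bW\,.
\end{equation}

\noindent\textbf{Step 2: freeing the period.}
On $\HH\times\R$ we consider the symmetric form
$$\ha\big((\bV,\sigma),(\bW,\tau)\big):=a(\bV,\bW)+\beta\,\big(\sigma\,w(0)+\tau\,v(0)\big)\,,$$
together with the linear maps $\hG(\bW,\tau):=G\bW+\tau\bg_0$ and $S\xi:=(\ubU_\xi,\Xi_\xi)$. Then \eqref{eq:id1}, \eqref{eq:id2} and \eqref{eq:id3} become
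\begin{equation}\label{eq:key}
\hG S=\Hess\Theta\,,\qquad \ha(S\xi,Y)=-\xi\cdot\hG Y\quad\mbox{for all } Y\in\HH\times\R\,.
\end{equation}
Note that the first component of $\hG(\bW,\tau)$ is $\tau$, so that $\ker\hG=T\times\{0\}$.

\medskip
\noindent\textbf{Step 3: two splittings.}
Let $Y_0:=(0,1)$ and $Y_1:=(\ubU_\mu,\Xi_\mu)$. By the definition of $\ha$ and by \eqref{eq:key},
$$\ha(Y_0,(\bW,\tau))=\beta\,w(0)\,,\qquad \ha(Y_1,(\bW,\tau))=-\tau\,,$$
and $\beta\neq0$ because \eqref{eq:id2} gives $\beta\,\uv_\mu(0)=-1$. So the $\ha$-orthogonal of the plane $\Pi:={\rm span}(Y_0,Y_1)$ is $D\times\{0\}$. The matrix of $\ha$ on $\Pi$,
\begin{equation}\label{eq:gram}
\begin{pmatrix}0&-1\\-1&-\Xi_\mu\end{pmatrix},
\end{equation}
has determinant $-1$. It follows that $\HH\times\R=\Pi\oplus(D\times\{0\})$ and, by Lemma~\ref{lem:dir}, that
$$\nn(\ha)=1+1=2\,,\qquad \dim\ker\ha=1\,.$$

On the other hand, $\hG S$ is invertible, so that $S$ is one-to-one and
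$$\HH\times\R={\rm ran}\,S\oplus(T\times\{0\})\,.$$
By \eqref{eq:key} this sum is $\ha$-orthogonal, and the matrix of $\ha$ on ${\rm ran}\,S$ is $-\Hess\Theta$. Consequently,
$$2=\big(N+2-\nn(\Hess\Theta)\big)+\nn(a_{|T})\,,\qquad \dim\ker(a_{|T})=1\,.$$
The kernel of $a_{|T}$ is therefore $\R\ubU_x$, of which $X$ is a complement in $T$.
\end{proof}

\begin{remark}
The number $\Xi_\mu=\Theta_{\mu\mu}$ has no influence on the signature of \eqref{eq:gram}. This is why its sign need not be discussed, and why it is allowed to vanish.
\end{remark}

\section{Co-periodic, spectral instability}\label{s:spectral}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Every $\bV\in T$ has a periodic primitive $\partial_x^{-1}\bV$ with zero mean. The bounded form
$$\omega(\bV,\bW):=\int_0^\Xi\bB^{-1}\partial_x^{-1}\bV\cdot\bW\,\dif x\,,\qquad \bV\in T\,,\;\bW\in\HH\,,$$
is skew-symmetric on $T$, and satisfies
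\begin{equation}\label{eq:omega}
\omega(\bV,\ubU_x)=-\int_0^\Xi\bB^{-1}\ubU\cdot\bV\,\dif x=0\qquad\mbox{for all }\bV\in T\,.
\end{equation}

\noindent\textbf{Step 1: finite dimensions.}
By Proposition~\ref{prop:index}, $X$ has a maximal negative subspace $X_-$ of odd dimension. On its $a$-orthogonal complement $X_+$ in $X$, the form $a$ is nonnegative and has trivial kernel, so it is positive definite by the Cauchy--Schwarz inequality. Let $X_k:=X_-\oplus F_k$, where $(F_k)$ is an increasing sequence of finite-dimensional subspaces of $X_+$ with dense union. In an orthonormal basis of $X_k$, consider the determinant of the bilinear form
$$(1-\theta)\,a+\theta\,\big(\tfrac1k\,(\cdot\,|\,\cdot)-\omega\big)\,,\qquad \theta\in[0,1]\,.$$
It is negative at $\theta=0$, since $\dim X_-$ is odd. It is positive at $\theta=1$, since the nonzero eigenvalues of a real skew-symmetric matrix come in conjugate imaginary pairs. Hence it vanishes at some $\theta_k\in(0,1)$, and there is a unit vector $\bV_k\in X_k$ such that
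\begin{equation}\label{eq:gal}
(1-\theta_k)\,a(\bV_k,\bW)+\tfrac{\theta_k}{k}\,(\bV_k|\bW)=\theta_k\,\omega(\bV_k,\bW)\qquad\mbox{for all }\bW\in X_k\,.
\end{equation}

\noindent\textbf{Step 2: passing to the limit.}
The choice $\bW=\bV_k$ shows that $a(\bV_k,\bV_k)<0$. By Lemma~\ref{lem:weak}, along a subsequence, $\bV_k\rightharpoonup\bV\in X\setminus\{0\}$ and $\theta_k\to\theta\in[0,1]$. For fixed $\bW\in\bigcup_kX_k$, the limit of \eqref{eq:gal} is
\begin{equation}\label{eq:lim}
(1-\theta)\,a(\bV,\bW)=\theta\,\omega(\bV,\bW)\,.
\end{equation}
This extends to all $\bW\in X$ by density, and $\theta>0$ because $a_{|X}$ has trivial kernel.

\medskip
\noindent\textbf{Conclusion.}
Both sides of \eqref{eq:lim} vanish for $\bW=\ubU_x$, by \eqref{eq:omega}. So \eqref{eq:lim} holds on $T=\ker G$, and there exist multipliers $\boldsymbol{\nu}\in\R^N$ and $\zeta\in\R$ such that
$$(1-\theta)\,\bA\bV=\theta\,\bB^{-1}\partial_x^{-1}\bV+\boldsymbol{\nu}+\zeta\,\bB^{-1}\ubU$$
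in the sense of distributions on $\R/\Xi\Z$. Applying $\bB\partial_x$, we arrive at
$$(1-\theta)\,\Lin\bV=\theta\,\bV+\zeta\,\ubU_x=:\widetilde\bV\,.$$
Since $\theta\bV$ is nonzero and orthogonal to $\ubU_x$, we have $\widetilde\bV\neq0$, and thus $\theta<1$. As $\bA\ubU_x=0$, we see that $\bA\widetilde\bV=\theta\,\bA\bV$ lies in $H^1$, so that $\widetilde\bV$ is in the domain of $\Lin$, and
$$\Lin\widetilde\bV=\frac{\theta}{1-\theta}\,\widetilde\bV\,.$$
This is the required positive eigenvalue.
\end{proof}

\section{Co-periodic, orbital stability}\label{s:orb}

\subsection{A Lyapunov function}\label{ss:lyap}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By Proposition~\ref{prop:index}, $a_{|X}$ is nonnegative with trivial kernel, hence positive definite. We claim that for some $M>0$,
\begin{equation}\label{eq:coer}
a(\bV,\bV)+M\,|G\bV|^2\geq\tfrac1M\,\|\bV\|^2\qquad\mbox{whenever }(\bV|\ubU_x)=0\,.
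\end{equation}
Otherwise there would be unit vectors $\bV_k$, orthogonal to $\ubU_x$, with $a(\bV_k,\bV_k)+k\,|G\bV_k|^2<1/k$. Then $G\bV_k\to0$ since $a$ is bounded, and Lemma~\ref{lem:weak} would provide a nonzero $\bV\in X$ with $a(\bV,\bV)\leq0$.

Following \cite{Stuart,ANP}, we introduce the functional
$$\Lambda[\bU]:=2\int_0^\Xi(\Lag[\bU]-\Lag[\ubU])\,\dif x+M\,\Big|\int_0^\Xi(\bg(\bU)-\bg(\ubU))\,\dif x\Big|^2\,.$$
It is invariant under translations and constant along solutions. By {\bf (A1)} and the Euler--Lagrange equations,
\begin{equation}\label{eq:taylor}
\Lambda[\ubU+\bV]=a(\bV,\bV)+M\,|G\bV|^2+o(\|\bV\|^2)\,.
\end{equation}
Given $\bU\in\HH$, let $s$ minimize the periodic, $\class^1$ function $s\mapsto\|\bU-\ubU(\cdot+s)\|^2$. Then $\bV:=\bU(\cdot-s)-\ubU$ satisfies $\|\bV\|=d(\bU)$ and $(\bV|\ubU_x)=0$. By \eqref{eq:coer} and \eqref{eq:taylor}, there are $\delta>0$ and $K>1$ such that
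$$K^{-1}\,d(\bU)^2\leq\Lambda[\bU]\leq K\,d(\bU)^2\qquad\mbox{whenever } d(\bU)\leq\delta\,.$$
Now take a solution with $d(\bU(0))<\eta:=\delta/K$. As long as $d(\bU(t))\leq\delta$, the conservation of $\Lambda$ gives $d(\bU(t))\leq K\,d(\bU(0))<\delta$. By continuity, this bound holds on the whole interval $[0,t_*)$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Abstract setting}\label{ss:abs}

The same argument applies for any $N$, any $\bB$ and any $\Ham=\Ham(\bU,\bU_x)$ of class $\class^3$, provided that the signature of $a$ is known. The profile equations are now $\nabla_\bU\Lag=\bP_x$ and $\Lag=\ubU_x\cdot\bP$, with $\bP:=\nabla_{\bU_x}\Ham[\ubU]$, and $\Xi$ need not be the least period. The energy space is a Hilbert space $\HH$ on which translations are isometries, with continuous and dense embeddings $\class^1(\R/\Xi\Z)^N\subset\HH\subset L^2(\R/\Xi\Z)^N$. As in \cite[Section~4]{BMR}, we assume that $a(\bV,\bV)+\alpha_0\|\bV\|_{L^2}^2$ is equivalent to $\|\bV\|^2$ for some $\alpha_0>0$. Thus $a$ defines $\bA$ as a self-adjoint operator on $L^2$.

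\begin{theorem}\label{thm:abs}
In this setting, assume {\bf (A0)} and {\bf (A1)}. Suppose that $\Theta_{\mu\mu}\neq0$, that the constraint matrix
$$\bC:=\frac{\check\nabla\Theta_\mu\otimes\check\nabla\Theta_\mu}{\Theta_{\mu\mu}}-\check\nabla^2\Theta\,,\qquad \check\nabla:=\nabla_{(\blambda,c)}\,,$$
is nonsingular with $\nn(\bC)=\nn(a)$, and that $0$ is a simple, isolated eigenvalue of $\bA$. Then the conclusion of Theorem~\ref{thm:main}~(ii) holds.
\end{theorem}

\begin{proof}
Since $0$ is isolated, \eqref{eq:garding} holds with $R$ a large multiple of the spectral projector of $\bA$ on $(-\infty,0]$, which has finite rank. In order to repeat Section~\ref{ss:lyap}, it remains to see that $a_{|X}$ is positive definite.

We still have $\nabla\Theta=\int_0^\Xi\bg(\ubU)\,\dif x$. Indeed, \eqref{eq:dL} holds with $\bP\cdot\ubU_\xi$ in place of $P\,\uv_\xi$, and the boundary terms in $\Theta_\xi$ add up to $\Xi_\xi\,(\Lag-\bP\cdot\ubU_x)(0)=0$. In particular $\Xi_\mu=\Theta_{\mu\mu}\neq0$, so that the nearby profiles of period $\Xi$ are parametrized by $(\blambda,c)$. For $\xi\in\R^{N+1}$, let $S\xi\in\HH$ be the derivative of this family in the direction $\xi$, and let $\check G$ consist of the last $N+1$ components of $G$. Differentiating $\check\nabla\Theta$ and the Euler--Lagrange equations along the family, we get
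$$\check GS=-\bC\,,\qquad a(S\xi,\bW)=-\xi\cdot\check G\bW\quad\mbox{for all }\bW\in\HH\,.$$
As before, $\HH={\rm ran}\,S\oplus T$ is an $a$-orthogonal sum, and $a$ has matrix $\bC$ on ${\rm ran}\,S$. Hence $\nn(a_{|T})=\nn(a)-\nn(\bC)=0$ and $\ker(a_{|T})=\ker a=\R\ubU_x$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:abs} is \cite[Theorem~3]{BMR}, except that the eigenvalue $0$ is not explicitly required there to be isolated. This property is used in Step~1 of the proof in \cite{BMR}, to pass from positivity to coercivity. It is automatic in the framework of Section~\ref{s:main}, by \eqref{eq:garding}. The Appendix shows that it cannot be omitted in general.
\end{remark}

\section{Examples}\label{s:ex}

Let $\En=f(v)+\frac12k(v)\,v_x^2$, where $f$ and $k>0$ are $\class^3$ on $I$.

\subsection{Quasilinear KdV}

The equation
$$\mbox{(qKdV)}\qquad \partial_tv=\partial_x(\Euler\En[v])$$
is \eqref{eq:ham} with $N=1$ and $\bB=1$. Since $H^1$ embeds in $\class^0$, the maps $v\mapsto f(v)$ and $v\mapsto k(v)$ are $\class^2$ near $\uv$ from $H^1$ to $\class^0$, while $v\mapsto v_x^2$ is smooth from $H^1$ to $L^1$. This gives {\bf (A1)}. A wave at which the $3\times3$ matrix $\Hess\Theta$ is nonsingular is therefore conditionally, orbitally stable if this matrix has one negative eigenvalue, and spectrally unstable if it has two.

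\subsection{Euler--Korteweg}

With $v>0$ standing for the density in Eulerian coordinates, and for the specific volume in mass Lagrangian coordinates, the Euler--Korteweg system reads
$$\mbox{(EKE)}\;\left\{\begin{array}{l}\partial_tv+\partial_x(vu)=0\,,\\[3pt] \partial_tu+\partial_x(\frac12u^2+\Euler\En[v])=0\,,\end{array}\right.\qquad
\mbox{(EKL)}\;\left\{\begin{array}{l}\partial_tv=\partial_xu\,,\\[3pt] \partial_tu=\partial_x(\Euler\En[v])\,.\end{array}\right.$$
Set $\bB_0:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We have $\bB=-\bB_0$ and $\Ec=\frac12vu^2$ for (EKE), and $\bB=\bB_0$ and $\Ec=\frac12u^2$ for (EKL). Assumption {\bf (A1)} holds as above, since $u\mapsto u^2$ is smooth from $L^2$ to $L^1$. When $\Hess\Theta$ is nonsingular, two negative eigenvalues thus imply conditional orbital stability, and three imply spectral instability.

It is observed in \cite[Section~5.2]{BMR} that corresponding waves of the two formulations have the same action, up to a signed permutation of the parameters. The stability conditions obtained there nevertheless differ, because the energy level is not the same parameter in (EKE) and in (EKL). In Theorem~\ref{thm:main} no parameter is singled out, and the conditions are exactly the same for both systems.

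\section*{Appendix: the spectral gap in Theorem \ref{thm:abs}}

Consider a scalar wave of speed $c_0$ that meets the assumptions of Theorem~\ref{thm:abs}, for instance a cnoidal wave of the KdV equation \cite{BJK}, and denote by $\Theta_0$ the action of its family. Let us append two uncoupled unknowns $(w_1,w_2)\in H^1\times L^2$, with matrix $\bB_0$ and Hamiltonian
$$\tfrac12\,w_1^2+\tfrac12\,z^2-c_0\,w_1w_2\,,\qquad z:=w_2-\partial_xw_1\,.$$
For $c$ near $c_0$, the new profile equations with multiplier $\blambda'\in\R^2$ have the constant solution ${\bf w}=({\rm Id}+(c-c_0)\bB_0)^{-1}\blambda'$, and the action becomes $\Theta_0(\mu-\frac12\blambda'\cdot{\bf w},\lambda,c)$. At $\blambda'=0$ and $c=c_0$, the matrix $\bC$ gains the positive block $\Xi\,{\rm Id}$, and $a$ gains the positive definite term $\int_0^\Xi(w_1^2+z^2)\,\dif x$. So all the assumptions of Theorem~\ref{thm:abs} persist, apart from the isolation of $0$.

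In the frame of the wave, the new equations are $\partial_tw_1=\partial_xz$ and $\partial_tz=\partial_xw_1$, which are well-posed for $(w_1,z)\in H^s\times H^s$. For positive $k\in(2\pi/\Xi)\Z$ they have the solutions
$$w_1=-\varepsilon\sin(kx)\sin(kt)\,,\qquad z=\varepsilon\cos(kx)\cos(kt)\,.$$
The norm of $(w_1,w_2)$ in $H^1\times L^2$ is of order $\varepsilon$ at $t=0$, and of order $\varepsilon k$ at $t=\pi/(2k)$. Since $k$ is arbitrarily large, the wave is not orbitally stable.

\end{document}
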